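\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\NA}{\operatorname{NA}_\pi}
\newcommand{\INA}{\operatorname{INA}_\pi}
\newcommand{\FNA}{\operatorname{FNA}_\pi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nowhere dense sets of norm-attaining tensors]{Integral projective norm-attaining tensors can be nowhere dense}
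\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct separable, uniformly convex and uniformly smooth Banach spaces $X$ and $Y$ for which the integral projective norm-attaining tensors are nowhere dense in $X\widehat{\otimes}_\pi Y$. Hence the Bishop-Phelps type density problem for tensors, classical or integral, has a negative answer for reflexive spaces. The two spaces have type $2-\varepsilon$ and cotype $2+\varepsilon$ for all small $\varepsilon>0$, and their projective tensor product contains $L_1$ isometrically. We also find a renorming of $c_0$ whose projective tensor product with any $L_p$-space, $1<p<\infty$, has no integral norm-attaining elements besides the elementary tensors. Thus density can fail when one factor has a basis and the other is the Euclidean plane. Finally, for the usual norm of $c_0$, we prove that the complex $c_0\widehat{\otimes}_\pi L_p$ contains non-norm-attaining tensors in the whole range $1<p<\infty$.
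\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem, the norm-attaining functionals on a Banach space are dense in its dual. The analogous statement for operators is false in general, but Lindenstrauss \cite{Lind} proved it for every reflexive domain. No approximation property is involved in his theorem.

The corresponding problem for tensors goes back to Dantas, Jung, Rold\'an and Rueda Zoca \cite{DJRR}. Write $\NA(X\pten Y)$ for the set of tensors $u=\sum_n x_n\otimes y_n$ with $\|u\|_\pi=\sum_n\|x_n\|\|y_n\|$, and $\FNA(X\pten Y)$ for those where the sum can be taken finite. Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an \cite{ADGJR} replaced the series by a Bochner integral and obtained a larger set $\INA(X\pten Y)$. Their approximation theorem \cite[Theorem 2.11]{ADGJR} states that
\begin{equation}\label{eq:closures}
\overline{\FNA(X\pten Y)}=\overline{\NA(X\pten Y)}=\overline{\INA(X\pten Y)}.
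\end{equation}
So there is only one density problem, namely whether \eqref{eq:closures} is the whole space. Using integral representations, they showed that it is when $X$ and $Y$ are separable and reflexive and one of them has the approximation property (AP) \cite[Proposition 3.2 and Corollary 3.4]{ADGJR}. This density statement had been obtained by another method in \cite{DGJR}, and further positive results can be found in \cite{GGR}.

Much has been clarified since. Han, Kim, Mart\'in and Rueda Zoca \cite{HKMR} and Jung \cite{Jung} showed that $\NA$ and $\INA$ may differ, and that every tensor belongs to $\INA$ under the hypotheses just mentioned. In \cite{HKMR} reflexivity is relaxed to a duality assumption, and a density theorem with no AP is proved for nuclear operators, which form a quotient of the tensor product. Optimal representations in $L_1(\mu)\pten Y$ are described in \cite{GG}. Dantas, Mazzitelli and Rodr\'iguez \cite{DMR} found a non-elementary exposed tensor, necessarily outside $\INA$, in the product of a two-dimensional space and a renorming of $c_0$. For density itself, the only counterexample known to us is that of \cite[Section 5]{DJRR}. It relies on non-reflexive spaces and on the failure of the AP at the same time.

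Our purpose is to show that neither reflexivity nor the AP suffices by itself, and that in both cases the set \eqref{eq:closures} can even have empty interior. Section \ref{sec:reflexive} treats reflexive spaces and Section \ref{sec:c0} treats $c_0$-type spaces. We prove the following, for real and for complex scalars.
\begin{itemize}
\item There are uniformly convex and uniformly smooth spaces $X,Y$ such that $\INA(X\pten Y)$ is nowhere dense (Theorem \ref{thm:main}). This is our main result. It shows that the AP cannot be removed from the theorems on tensors quoted above. For reflexive spaces it can be weakened to the compact approximation property (Proposition \ref{prop:cap}).
\item After an arbitrarily small change of the norm of $c_0$, the set $\INA(c_0\pten L_p(\mu))$, $1<p<\infty$, consists of the elementary tensors only (Theorem \ref{thm:read}). This includes $L_p(\mu)=\ell_2^2$.
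\item For the usual norm, $\INA(c_0\pten L_p[0,1])$ is meagre for all $1<p<\infty$ (Theorem \ref{thm:c0}). With complex scalars, tensors outside $\INA$ were obtained in \cite[Corollary 4.7]{ADGJR} when the conjugate exponent of $p$ is an even integer, following the work of Rueda Zoca \cite{Rueda} for $p=2$.
\end{itemize}

Several classical ideas enter the proofs. The comparison of traces on consecutive blocks is due to Enflo \cite{Enflo} and Davie \cite{Davie}; see also Szankowski \cite{Sz}. The use of random norms that admit few operators comes from Gluskin \cite{Gluskin} and Mankiewicz \cite{Man}, and interpolation with Hilbert space is used as in Pisier \cite{Pisier}. The norm on $c_0$ is of the kind introduced by Read \cite{Read} and developed in \cite{KLMW}.

\subsection{Notation and preliminaries}

The scalar field $\K$ is $\mathbb R$ or $\C$. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and identify $(X\pten Y)^*$ with $\mathcal L(X,Y^*)$ as in \cite{Ryan}. By definition, $u\in\INA(X\pten Y)$ if
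\[
u=\int_{B_X\times B_Y}x\otimes y\,d\mu(x,y)
\]
as a Bochner integral, for a positive Borel measure $\mu$ of mass $\|u\|_\pi$. Applying a functional under the integral gives the following fact \cite[Proposition 2.4]{ADGJR}:
\begin{equation}\label{eq:ae}
\text{if $\|T\|=1$ and $\ip Tu=\|u\|_\pi$, then $T(x)(y)=\|Tx\|=1$ for $\mu$-a.e.\ $(x,y)$.}
\end{equation}

In sequence spaces, $e_j$ are the unit vectors, $1_Sy$ is the restriction of $y$ to $S$, and $\ip yx=\sum_jy(j)\overline{x(j)}$. The average over a finite set is denoted by $\Av$, and $\E$ is the expectation over independent random signs $\eps_j$. The constants in $\lesssim$ and $O(\cdot)$ are absolute throughout Section \ref{sec:reflexive}.

\section{Norm-attaining tensors in reflexive spaces}\label{sec:reflexive}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
There are separable, uniformly convex and uniformly smooth Banach spaces $X,Y$ over $\K$ and tensors $\beta_m\in X\otimes Y$ with $\|\beta_m\|_\pi\to1$ such that
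\begin{equation}\label{eq:main}
\liminf_{m\to\infty}\ \dist\bigl(u+t\beta_m,\INA(X\pten Y)\bigr)\ge|t|
\qquad(u\in X\pten Y,\ t\in\K).
\end{equation}
In particular, $\INA(X\pten Y)$ and $\NA(X\pten Y)$ are nowhere dense.
\end{theorem}

The bound in \eqref{eq:main} is the largest possible, as one sees by taking $u\in\INA(X\pten Y)$.

We will define two sequence spaces $X\subseteq Z$, indexed by dyadic intervals, and put $Y=Z^*$. Every operator $T\colon X\to Z$ will be almost diagonal on most coordinates, and its diagonal will be almost a martingale. This will force all the vectors at which $T$ attains its norm to be small outside a single set of coordinates of small measure. A multiplier which vanishes on that set will then separate $\beta_m$ from the integral norm-attaining tensors normed by $T$.

\subsection{Two finite-dimensional tools}\label{sub:tools}

Given a norm $\nu$ on $\C^d$ and $0<\theta\le1/2$, let $\nu_\theta$ be the norm of the complex interpolation space $[\ell_2^d,(\C^d,\nu)]_\theta$. We use the following standard facts \cite[Chapters 4 and 5]{BL}. A linear map of norm at most $a$ for the Euclidean norms, and at most $b$ from $\nu$ to $\nu'$, has norm at most $a^{1-\theta}b^\theta$ from $\nu_\theta$ to $\nu'_\theta$. This applies in particular to vectors and to functionals. Also, $(\nu_\theta)^*=(\nu^*)_\theta$, and $(\|\cdot\|_\infty)_\theta=\|\cdot\|_p$ where $2/p=1-\theta$. Interpolating the map $(x,y)\mapsto(x+y,x-y)$ gives
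\begin{align}
\nu_\theta(x+y)^p+\nu_\theta(x-y)^p&\le2^{p-1}\bigl(\nu_\theta(x)^p+\nu_\theta(y)^p\bigr),\label{eq:clarkson}\\
\nu_\theta(x+y)^2+\nu_\theta(x-y)^2&\le2^{1+\theta}\bigl(\nu_\theta(x)^2+\nu_\theta(y)^2\bigr).\label{eq:jvn}
\end{align}
Since $p\le4$, \eqref{eq:clarkson} provides a common modulus of convexity for all these norms and their duals. By Day's theorem \cite{Day}, every $\ell_2$-sum of such spaces is uniformly convex and uniformly smooth.

Call a seminorm $\nu$ \emph{$(C,N)$-Euclidean} if, for all $y_1,\dots,y_N$,
\[
C^{-2}\sum_i\nu(y_i)^2\le\E\,\nu\Bigl(\sum_i\eps_iy_i\Bigr)^2\le C^2\sum_i\nu(y_i)^2 .
\]
This property passes to multiples, to compositions with linear maps and to $\ell_2$-sums. It holds if $\nu_0\le\nu\le C\nu_0$ for a Hilbertian seminorm $\nu_0$. By \eqref{eq:jvn}, applied to $(x,y)$ and to $(x+y,x-y)$, the norm $\nu_\theta$ is $(2^{\theta/2},2)$-Euclidean. Splitting sums in halves, we see that it is $(N^{\theta/2},N)$-Euclidean whenever $N$ is a power of $2$.

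The second tool is a family of sets with no approximate symmetries. Matrix norms are operator norms on $\ell_2^N$.

\begin{lemma}\label{lem:sets}
Let $k$ be sufficiently large and $N=k^{100}$. There is a family $\cS$ of $k$-element subsets of $\{1,\dots,N\}$ with the following properties.
\begin{itemize}
\item[(a)] $\Av_{j\le N}c_j\le2\Av_{S\in\cS}\Av_{j\in S}c_j$ whenever all $c_j\ge0$. In particular, $\cS$ covers $\{1,\dots,N\}$.
\item[(b)] For every $N\times N$ matrix $U$ with zero diagonal, all but a proportion at most $1/k$ of the sets $S\in\cS$ satisfy
\[
\|1_{S'}Ux\|_2\le3\|U\|\|x\|_\infty\quad\text{for all $S'\in\cS$ and all $x$ supported in $S$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k$-element sets $S_i$, $i\le N^2=k^{200}$, independently and uniformly. For a fixed set $B$ with $|B|\le2k^4$,
\begin{equation}\label{eq:five}
\mathbb P(|S_i\cap B|\ge5)\le\binom{2k^4}{5}(k/N)^5\le k^{-475}.
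\end{equation}
So, with probability tending to $1$ as $k\to\infty$, no two of the sets share five points. The number of sets through a given point is binomial with mean $kN$. By Chebyshev's inequality, with probability at least $1-4/k$ every point lies in at least $kN/2$ sets, which gives (a).

Fix a loopless graph $\Gamma$ on $\{1,\dots,N\}$ with degrees at most $2k^3$, and let $\Gamma(S)$ be the set of points having a neighbour in $S$. Call $i$ \emph{marked} if two distinct points of $S_i$ are at distance at most $2$ in $\Gamma$, or if $|S_i\cap\Gamma(S_l)|\ge5$ for some $l<i$. By \eqref{eq:five}, the probability of this conditionally on $S_1,\dots,S_{i-1}$ is at most $4k^{-92}+k^{-275}\le k^{-90}$. Hence the probability that at least $t=k^{170}$ indices are marked is at most
\[
\binom{N^2}{t}k^{-90t}\le(ek^{-60})^t\le2^{-t}.
\]
There are at most $(N+1)^{2k^3N}\le2^{k^{104}}$ such graphs. We can therefore fix $\cS=\{S_i\}$ satisfying (a), with no two sets sharing five points, and with at most $t$ marked indices for every $\Gamma$.

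Suppose that $i$ is unmarked and $|S_i\cap\Gamma(S_l)|\ge5$ for some $l$. Then $l>i$. Distinct points of $S_i$ have no common neighbour, so $|S_l\cap\Gamma(S_i)|\ge5$ and $l$ is marked. Each $l$ arises in this way from at most $\binom{2k^4}5\le k^{20}$ indices $i$, because five points determine $S_i$. Thus all but at most $(1+k^{20})t\le N^2/k$ sets $S\in\cS$ satisfy
\begin{equation}\label{eq:four}
|S\cap\Gamma(S')|\le4\quad\text{for all }S'\in\cS.
\end{equation}

To prove (b), assume $\|U\|=1$ and join $i$ to $j$ when $\max\{|U_{ij}|,|U_{ji}|\}>k^{-3/2}$. This graph is loopless and has degrees at most $2k^3$. Let $S$ satisfy \eqref{eq:four}. The part of $x$ supported in $\Gamma(S')$ has Euclidean norm at most $2\|x\|_\infty$. The image under $U$ of the remaining part is at most $k^{-1/2}\|x\|_\infty$ in modulus at each of the $k$ points of $S'$. Adding the two contributions gives (b).
\end{proof}

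\subsection{Definition of the spaces}

Let $s_1$ be a large integer and $s_{n+1}=s_n^7$. We will use finitely many numerical inequalities which hold for all large $s$, and $s_1$ is chosen so that they hold for $s\ge s_1$. When $n$ is fixed we omit it from the parameters
\begin{gather*}
s=s_n,\qquad L=2^{s^2},\qquad\theta=s^{-4},\qquad\lambda=L^{1/\theta}=2^{s^6},\\
k=\lambda^{50},\qquad Q=k^{50},\qquad N=Q^2,\qquad 2/p=1-s^{-4},\qquad2/q=1-s^{-1}.
\end{gather*}
Note that $2<p<q$, $N_n\le2^{s_{n+1}}$ and $2N_{n+1}\le2^{\lambda_n}$. Terms with index $n-1$ are absent when $n=1$.

Let $J_n$ be the set of the $N_n$ dyadic subintervals of $[0,1)$ of length $1/N_n$, and let $J=\bigcup_nJ_n$. Let $P_n$ be the coordinate projection from the sequences on $J$ onto $H_n=\ell_2(J_n)$. For $\phi\in L_\infty[0,1]$, let $\phi_j$ be the mean of $\phi$ over $j\in J$, and put
\[
M_\phi y=(\phi_jy(j))_{j\in J}.
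\]
The conditional expectation $C_n\phi$ is the function equal to $\phi_j$ on each $j\in J_n$. All norms below are defined on complex vectors. If $\K=\mathbb R$, we restrict them afterwards to real vectors, and all the estimates remain valid.

\smallskip
\noindent\emph{The seminorms $G_n$.} Fix a family $\cS_n$ of subsets of $J_n$ as in Lemma \ref{lem:sets}. Put
\[
g_n(y)=\max\Bigl\{\|y\|_2,\ \lambda^{20}k^{-1/2}\max_{S\in\cS_n}\|1_Sy\|_1\Bigr\}\qquad(y\in H_n),
\]
and $G_n=(g_n)_\theta\circ P_n$. By interpolation, $G_n(y)$ is a nondecreasing function of the moduli of the coordinates of $y$, and
\begin{gather}
\|P_ny\|_2\le G_n(y)\le L^{20}\|P_ny\|_2,\qquad G_n(e_j)=1\quad(j\in J_n),\label{eq:G}\\
\Bigl|\Bigl\langle y,\,k^{-1/2}\sum_{j\in S}\pm e_j\Bigr\rangle\Bigr|\le L^{-20}G_n(y)\qquad(S\in\cS_n).\label{eq:Gdual}
\end{gather}

\smallskip
\noindent\emph{The seminorms $E_n$ and $F_n$.} Each $j\in J_n$ contains $b=N_{n+1}/N_n$ intervals of $J_{n+1}$, and $b$ is a power of $2$. Take the Walsh orthonormal basis of the span of the corresponding $b$ unit vectors; its entries are $\pm b^{-1/2}$. Let $\chi_{j,1},\dots,\chi_{j,2b}$ list its elements and their negatives.

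Identify $J_n$ with $\mathbb F\times\mathbb F$, where $\mathbb F$ is the field with $Q$ elements. Choose distinct polynomials $\kappa_1,\dots,\kappa_{2b}$ over $\mathbb F$ of degree at most $\lambda$ and with zero constant term, which is possible as $Q^\lambda\ge2b$. The graphs of $\kappa_r+c$, $c\in\mathbb F$, form a partition $\Pi_r$ of $J_n$ into $Q$ sets of size $Q$. Sets from different partitions share at most $\lambda$ points. For $r\le 2b$, $B\in\Pi_r$ and unimodular scalars $\sigma_j$, let
\[
z^\pm(r,B,\sigma)=Q^{-1/2}\sum_{j\in B}\sigma_j(e_j\pm\chi_{j,r}).
\]
These vectors have Euclidean norm $\sqrt2$. On $H_n\oplus H_{n+1}$ define
\[
f_n(y)=\max\Bigl\{\|y\|_2,\ \lambda\sup_{r,B,\sigma}|\ip y{z^+(r,B,\sigma)}|\Bigr\},\qquad
\tilde f_n(y)=\sup_{\|\phi\|_\infty\le1}f_n(M_\phi y).
\]
Put $F_n=(f_n)_\theta\circ(P_n+P_{n+1})$ and $E_n=(\tilde f_n)_\theta\circ(P_n+P_{n+1})$. Interpolation gives
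\begin{gather}
\|(P_n+P_{n+1})y\|_2\le F_n(y)\le E_n(y)\le2L\|(P_n+P_{n+1})y\|_2,\label{eq:EF}\\
F_n(M_\phi y)\le\|\phi\|_\infty E_n(y),\qquad|\ip y{z^+(r,B,\sigma)}|\le2L^{-1}F_n(y).\label{eq:Fdual}
\end{gather}

\smallskip
\noindent\emph{The spaces.} Set
\begin{align*}
\|y\|_X^2&=\sum_n\Bigl((1+s_n^{-1})L_n^{20}\|P_ny\|_{p_n}^2+s_n^2G_n(y)^2+s_n^2E_n(y)^2\Bigr),\\
\|y\|_Z^2&=\sum_n\Bigl(L_n^{20}\|P_ny\|_{q_n}^2+G_n(y)^2+F_n(y)^2\Bigr).
\end{align*}
Let $X$ and $Z$ be the closures of the finitely supported vectors in the Banach spaces of all $y\in\K^J$ with finite norm, and let $Y=Z^*$. Both $X$ and $Z$ embed isometrically in $\ell_2$-sums of the kind considered in Subsection \ref{sub:tools}. Hence $X$, $Y$ and $Z$ are separable, uniformly convex and uniformly smooth, and $(X\pten Y)^*=\mathcal L(X,Z)$. A term by term comparison shows that
\begin{equation}\label{eq:mult}
\|y\|_2\le\|y\|_Z\le\|y\|_X\qquad\text{and}\qquad\|M_\phi y\|_Z\le\|\phi\|_\infty\|y\|_X.
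\end{equation}
For $j\in J_n$ we use the normalizations $w_j=L^{-10}e_j$ and $w_j^*(y)=L^{10}y(j)$. Clearly $w_j^*\in B_Y$.

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
Fix $n$.
\begin{itemize}
\item[(a)] $\|y\|_X\le L^{21}\|y\|_2$ for $y\in H_n$.
\item[(b)] Let $y\in H_n$ satisfy $\|y\|_2\le\gamma$ and $\|1_Sy\|_2\le\lambda^{-20}\gamma$ for all $S\in\cS_n$. Then $L^{10}\|y\|_p\le\gamma$, $G_n(y)\le\gamma$ and $\|y\|_X\le L^2\gamma$.
\item[(c)] $\|I-P_n\|\lesssim L$ on $X$ and on $Z$. On $\ker P_n$, both norms are $(2L,N)$-Euclidean.
\item[(d)] $\|z^-(r,B,\sigma)\|_X\lesssim L^{1/2}$.
\item[(e)] Let $j\in J_n$. Then $\|w_j\|_X\le1+s^{-1}$. If $a\in\K$ and $h(j)=0$, then
\begin{align}
&\|aw_j+h\|_Z^2\le|a|^2+\|h\|_Z^2+O(L^{-8})&&\text{if }|a|,\|h\|_Z\le4,\label{eq:upper}\\
&\|h\|_X^2+(1+s^{-1})(1-s^{-4})|a|^p\le1+O(L^{-8})&&\text{if }\|aw_j+h\|_X=1.\label{eq:lower}
\end{align}
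\end{itemize}
\end{lemma}

\begin{proof}
For $y\in H_n$, the only terms in $\|y\|_X$ that can be nonzero are the three of index $n$ and
\begin{equation}\label{eq:previous}
s_{n-1}E_{n-1}(y)\le2s_{n-1}L_{n-1}\|y\|_2\le2^s\|y\|_2.
\end{equation}
So (a) follows from \eqref{eq:G} and \eqref{eq:EF}. In (b) we have $g_n(y)\le\gamma$ by the Cauchy-Schwarz inequality, and $\|y\|_\infty\le\lambda^{-20}\gamma$ because $\cS_n$ covers $J_n$. Interpolation yields $G_n(y)\le\gamma$ and $\|y\|_p\le L^{-20}\gamma$. Now use \eqref{eq:EF} and \eqref{eq:previous}.

(c) Replacing $y$ by $P_ny$ can increase only the $E$-terms, or $F$-terms, of indices $n-1$ and $n$. By \eqref{eq:G} and \eqref{eq:EF}, these seminorms are at most $2LG_n(y)$ at $P_ny$. This proves the first assertion. For the second, we examine the terms separately. Those of index less than $n$ are within a factor $N_{n-1}\le L$ of Hilbertian seminorms. Those of index $n$ vanish on $\ker P_n$, except $E_n$ and $F_n$, which are covered by \eqref{eq:EF}. Those of larger index are interpolation norms with parameter at most $1/s_{n+1}$, and $N^{1/s_{n+1}}\le2$.

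(d) Let $z=z^-(r,B,\sigma)$ and $\|\phi\|_\infty\le1$. Then
\[
\ip{M_\phi z}{z^+(r',B',\sigma')}=Q^{-1}\sum_{j\in B\cap B'}\sigma_j\overline{\sigma'_j}\bigl(\phi_j-\ip{M_\phi\chi_{j,r}}{\chi_{j,r'}}\bigr).
\]
If $r=r'$, every summand is zero. Otherwise the expression is at most $2\lambda/Q\le1/\lambda$ in modulus. Hence $\tilde f_n(z)=\sqrt2$, and so $E_n(z)=\sqrt2$.

The vectors $P_nz$ and $y=P_{n+1}z$ have Euclidean norm $1$. The first satisfies the hypothesis of (b) with $\gamma=1$, since $(k/Q)^{1/2}\le\lambda^{-20}$. For the second, $\|y\|_\infty=(Qb)^{-1/2}=Q^{1/2}/Q_{n+1}$, so
\[
\|1_Ay\|_2\le(Q/Q_{n+1})^{1/2}\le\lambda_{n+1}^{-20}\qquad\text{whenever }|A|\le Q_{n+1}.
\]
Thus (b) applies to $y$ at level $n+1$ with $\gamma=1$. The same bound gives $\tilde f_{n+1}(y)=1$, and hence $E_{n+1}(z)=1$. Together with \eqref{eq:previous}, we obtain $\|z\|_X\lesssim s_{n+1}+2^s\lesssim L^{1/2}$.

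(e) Delete the first term of index $n$ from either norm. What remains is a seminorm $\omega$ with $\omega(w_j)\le L^{-10}(s+2sL+2^s)\le L^{-8}$. This gives the bound on $\|w_j\|_X$, and shows that $\omega(aw_j+h)^2=\omega(h)^2+O(L^{-8})$ in both situations. For the deleted term in $Z$, use $(|a|^q+\alpha^q)^{2/q}\le|a|^2+\alpha^2$ with $\alpha=L^{10}\|P_nh\|_q$. In $X$, put $\alpha=L^{10}\|P_nh\|_p$. Then $|a|^p+\alpha^p\le1$, and
\[
(|a|^p+\alpha^p)^{2/p}\ge\alpha^2+\tfrac2p|a|^p
\]
because the derivative of $t^{2/p}$ is at least $2/p$ on $(0,1]$.
\end{proof}

\subsection{Operators and their norming vectors}

\begin{proposition}\label{prop:diagonal}
Let $T\colon X\to Z$ have norm at most $1$. For $j\in J$ put $t_j=(Te_j)(j)$ and
\[
\eta_j=\|Tw_j-t_jw_j\|_Z+\|w_j^*\circ T-t_jw_j^*\|_{X^*}+(|t_j|-1)_+ .
\]
Let $\tau_n$ be the function equal to $t_j$ on each $j\in J_n$. Then, for every $n$,
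\begin{equation}\label{eq:diagonal}
\|\tau_n-C_n\tau_{n+1}\|_{L_1}\lesssim L_n^{-1/2}\qquad\text{and}\qquad\Av_{j\in J_n}\eta_j\lesssim L_n^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$. For $j\in J_n$ we have $|t_j|=|w_j^*(Tw_j)|\le1+s^{-1}$.

\emph{Step 1: the diagonal.} Fix unimodular $\sigma_j\in\K$, $j\in J_n$. By \eqref{eq:Fdual} and Lemma \ref{lem:basic}(d),
\[
|\ip{Tz^-(r,B,\eps\sigma)}{z^+(r,B,\eps)}|\lesssim L^{-1/2}
\]
for every choice of signs $\eps$. The average of the inner product over $\eps$ and $B\in\Pi_r$ equals
\[
\Av_{j\in J_n}\sigma_j\ip{T(e_j-\chi_{j,r})}{e_j+\chi_{j,r}}.
\]
Now average over $r$. The mixed terms disappear since $\Av_r\chi_{j,r}=0$. By the invariance of the trace, $\Av_r\ip{T\chi_{j,r}}{\chi_{j,r}}$ is the mean of $\tau_{n+1}$ over $j$. A suitable choice of $\sigma$ then gives the first estimate in \eqref{eq:diagonal}. For $m>n$ it follows that
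\[
\|\tau_n-C_n\tau_m\|_{L_1}\le\sum_{l=n}^{m-1}\|\tau_l-C_l\tau_{l+1}\|_{L_1}\lesssim L^{-1/2}.
\]
Since $\|\tau_m\|_\infty\le1+s_m^{-1}\to1$, we conclude that $\Av_{j\in J_n}(|t_j|-1)_+\lesssim L^{-1/2}$.

\emph{Step 2: the off-diagonal part on $H_n$.} Write the matrix of $P_nT|_{H_n}$ as $D+U$, where $D$ is its diagonal. Then $\|D\|\le2$, and $\|U\|\le2L^{21}$ by Lemma \ref{lem:basic}(a). Let $U^*$ be the Hilbert space adjoint, and let $S\in\cS_n$ satisfy the conclusion of Lemma \ref{lem:sets}(b) for $U^*$. Put
\[
x=k^{-1/2}\sum_{j\in S}\eps_je_j,\qquad y=U^*x,\qquad\gamma=\max\{\|y\|_2,L^{-20}\}.
\]
For every $S'\in\cS_n$, including $S$ itself, $\|1_{S'}y\|_2\le6L^{21}\lambda^{-25}\le\lambda^{-20}\gamma$. So $\|y\|_X\le L^2\gamma$ by Lemma \ref{lem:basic}(b), and \eqref{eq:Gdual} gives
\[
\|y\|_2^2=\ip{Uy}x=\ip{Ty}x-\ip{Dy}x\le L^{-18}\gamma+2\|1_Sy\|_2\le2L^{-18}\gamma .
\]
Hence $\|y\|_2\le2L^{-18}$. Averaging over the signs, we get $\Av_{j\in S}\|U^*e_j\|_2^2\le4L^{-36}$. For the exceptional sets $S$, whose proportion is at most $1/k$, this average is at most $4L^{42}$. By Lemma \ref{lem:sets}(a),
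\begin{equation}\label{eq:HS}
\Av_{j\in J_n}\|Ue_j\|_2^2=\Av_{j\in J_n}\|U^*e_j\|_2^2\lesssim L^{-36}.
\end{equation}

\emph{Step 3: the columns.} By Lemma \ref{lem:basic}(b), the vector $\xi=N^{-1/2}\sum_{j\in J_n}\eps_je_j$ satisfies $\|\xi\|_X\le L^2$. Lemma \ref{lem:basic}(c) yields
\[
\Av_{j\in J_n}\|(I-P_n)Te_j\|_Z^2\le4L^2\,\E\|(I-P_n)T\xi\|_Z^2\lesssim L^8 .
\]
We have $Te_j-t_je_j=Ue_j+(I-P_n)Te_j$. So \eqref{eq:HS} and Lemma \ref{lem:basic}(a) give
\[
\Av_{j\in J_n}\|Tw_j-t_jw_j\|_Z\lesssim L^{-10}(L^{21}L^{-18}+L^4)\lesssim L^{-6}.
\]

\emph{Step 4: the rows.} For $j\in J_n$, let $\psi_j$ be the norm of the functional $h\mapsto(Th)(j)$ on $\ker P_n\subseteq X$. Choose a unit vector $h_j\in\ker P_n$ with $(Th_j)(j)=\psi_j$. For $S\in\cS_n$, \eqref{eq:Gdual} and Lemma \ref{lem:basic}(c) imply
\[
\sum_{j\in S}\psi_j=\E\Bigl\langle T\sum_{j\in S}\eps_jh_j,\sum_{j\in S}\eps_je_j\Bigr\rangle\le k^{1/2}L^{-20}\cdot2Lk^{1/2}.
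\]
Thus $\Av_{j\in J_n}\psi_j\le4L^{-19}$ by Lemma \ref{lem:sets}(a). For $h\in B_X$,
\[
|(Th)(j)-t_jh(j)|=\bigl|\ip{P_nh}{U^*e_j}+(T(I-P_n)h)(j)\bigr|\lesssim\|U^*e_j\|_2+L\psi_j .
\]
By \eqref{eq:HS}, $\Av_{j\in J_n}\|w_j^*\circ T-t_jw_j^*\|_{X^*}\lesssim L^{10}L^{-18}=L^{-8}$. Adding the conclusions of Steps 1, 3 and 4 finishes the proof.
\end{proof}

The weights $1+s_n^{-1}$ in the norm of $X$ are used in the next result.

\begin{corollary}\label{cor:norming}
Let $T\colon X\to Z$ have norm $1$. There are sets $A_n\subseteq J_n$ with $|A_n|\lesssim L_n^{-1/4}N_n$ such that every $x\in S_X$ with $\|Tx\|_Z=1$ satisfies
\[
|w_j^*(x)|\le L_n^{-1/10}\qquad(n\ge1,\ j\in J_n\setminus A_n).
\]
\end{corollary}

\begin{proof}
Let $A_n=\{j\in J_n:\eta_j>L^{-1/4}\}$. The bound on $|A_n|$ follows from \eqref{eq:diagonal}. Take $j\in J_n\setminus A_n$ and write $x=aw_j+h$ with $a=w_j^*(x)$. Then $h(j)=0$, $|a|\le1$ and $\|h\|_X\le3$, so $|w_j^*(Th)|\le3\eta_j$. The vector $z=Th-w_j^*(Th)w_j$ therefore satisfies $z(j)=0$ and
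\[
\|z\|_Z\le\|h\|_X+O(L^{-1/4}),\qquad\|Tx-(at_jw_j+z)\|_Z=O(L^{-1/4}).
\]
As $|t_j|\le1+L^{-1/4}$, \eqref{eq:upper} gives $1\le|a|^2+\|h\|_X^2+O(L^{-1/4})$. Comparing with \eqref{eq:lower}, we obtain
\[
(1+s^{-1})(1-s^{-4})|a|^p\le|a|^2+O(L^{-1/4}).
\]
Suppose that $|a|>L^{-1/10}=2^{-s^2/10}$. Since $p-2\le3s^{-4}$, we have $|a|^{p-2}\ge1-s^{-2}$, and the left-hand side is at least $(1+\frac1{2s})|a|^2$. Hence $L^{-1/5}/(2s)\lesssim L^{-1/4}$, which is false for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m\ge2$. Let $\rho_m$ be the function which takes the values $1$ and $-1$ alternately on the intervals of $J_m$, so that $C_{m-1}\rho_m=0$. Define
\[
\beta_m=\Av_{j\in J_m}(\rho_m)_j\,w_j\otimes w_j^*\in X\otimes Y.
\]
Then $\ip{M_\phi}{\beta_m}=\int_0^1\rho_m\phi$ for every $\phi$. By \eqref{eq:mult} and Lemma \ref{lem:basic}(e), $1\le\|\beta_m\|_\pi\le1+s_m^{-1}$.

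Let $v\in\INA(X\pten Y)$. Choose $T\colon X\to Z$ of norm $1$ with $\ip Tv=\|v\|_\pi$, and let $A_n$ be given by Corollary \ref{cor:norming}. Let $\Omega\subseteq[0,1)$ be the union of the intervals in $\bigcup_{n\ge m}A_n$. Its measure satisfies $|\Omega|\lesssim L_m^{-1/4}$. Put $\phi=\rho_m1_{[0,1)\setminus\Omega}$. Then $\phi_j=0$ for $j\in A_n$, $n\ge m$, and
\begin{equation}\label{eq:phi}
\ip{M_\phi}{\beta_m}=1-|\Omega|,\qquad\|C_{m-1}\phi\|_\infty\le N_{m-1}|\Omega|\le2^{s_m}|\Omega|\le s_m^{-1}.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\|M_\phi x\|_Z\lesssim s_{m-1}^{-1}\qquad\text{whenever }\|x\|_X=\|Tx\|_Z=1.
\end{equation}
Split the terms of $\|M_\phi x\|_Z^2$ into three groups.
\begin{itemize}
\item The terms which involve only coordinates in $J_1\cup\dots\cup J_{m-1}$ do not change if $\phi$ is replaced by $C_{m-1}\phi$. By \eqref{eq:mult} and \eqref{eq:phi}, their sum is at most $s_m^{-2}$.
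\item The remaining $G$-terms and $F$-terms have index at least $m-1$. By \eqref{eq:Fdual}, their sum is at most $\sum_{n\ge m-1}(G_n(x)^2+E_n(x)^2)\le s_{m-1}^{-2}$.
\item The other terms are $\|y_n\|_{q_n}^2$, $n\ge m$, where $y_n=L_n^{10}P_nM_\phi x$. Here $\|y_n\|_{p_n}\le1$. Moreover $\|y_n\|_\infty\le L_n^{-1/10}$ by Corollary \ref{cor:norming}, because $y_n$ vanishes on $A_n$. As $1-p_n/q_n\ge1/(2s_n)$, we get
\[
\|y_n\|_{q_n}\le\|y_n\|_\infty^{1-p_n/q_n}\le2^{-s_n/20}.
\]
\end{itemize}
Summing proves \eqref{eq:claim}. Integrating it against a measure that represents $v$, and using \eqref{eq:ae}, we obtain
\[
|\ip{M_\phi}v|\lesssim s_{m-1}^{-1}\|v\|_\pi .
\]

Now fix $u\in X\pten Y$ and $t\in\K$. If $x$ is supported in $J_1\cup\dots\cup J_{m-1}$, then $\|M_\phi x\|_Z\le s_m^{-1}\|x\|_X$ by \eqref{eq:phi}. Also $\|M_\phi\|\le1$, and $u$ is a limit of finite sums $\sum_i x_i\otimes y_i$ with finitely supported $x_i$. So there are numbers $\delta_m\to0$, depending on $u$ but not on $v$, with $|\ip{M_\phi}u|\le\delta_m$. Put $d=\|u+t\beta_m-v\|_\pi$. Then $\|v\|_\pi\le d+\|u\|_\pi+2|t|$, and testing against $M_\phi$ gives
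\[
d\ge|t|\bigl(1-O(L_m^{-1/4})\bigr)-\delta_m-O(s_{m-1}^{-1})\bigl(d+\|u\|_\pi+2|t|\bigr).
\]
This estimate is uniform in $v$, so \eqref{eq:main} follows. Taking $t\ne0$ small, we see that every neighbourhood of $u$ contains points outside $\overline{\INA(X\pten Y)}$.
\end{proof}

\subsection{Sharpness and a consequence}

The spaces of Theorem \ref{thm:main} must fail even the \emph{compact approximation property}, which asks that the identity be a limit of compact operators uniformly on compact sets. This follows from a simple variant of the representation arguments in \cite{ADGJR,HKMR,Jung}.

\begin{proposition}\label{prop:cap}
Let $V$ and $W$ be reflexive Banach spaces, and suppose that $V$ has the compact approximation property. Then $\INA(V\pten W)=V\pten W$.
\end{proposition}

\begin{proof}
Let $\|u\|_\pi=1$. Choose a sequence of finitely supported probability measures $\mu_i$ on $B_V\times B_W$ with $\int x\otimes y\,d\mu_i\to u$. They are carried by $K=B_{V_0}\times B_{W_0}$ for some closed separable subspaces $V_0,W_0$. The set $K$ is weakly compact, and its weak and norm Borel sets coincide. Let $\mu$ be a weak$^*$ cluster point of $(\mu_i)$ in $C(K,w)^*$, and put $v=\int x\otimes y\,d\mu$.

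If $T\colon V\to W^*$ is compact, then $T(x)(y)$ is weakly continuous on $K$, so $\ip T{u-v}=0$. Write $u-v=\sum_ix_i\otimes y_i$ with $x_i\to0$ and $\sum_i\|y_i\|\le1$. For arbitrary $T$ and compact $A\colon V\to V$,
\[
|\ip T{u-v}|=|\ip{T-TA}{u-v}|\le\|T\|\sup_i\|x_i-Ax_i\|.
\]
The right-hand side can be made arbitrarily small. Hence $u=v\in\INA(V\pten W)$.
\end{proof}

\begin{remark}
The spaces $X$ and $Y$ have type $2-\eps$ and cotype $2+\eps$ for every $0<\eps<1$. Indeed, the argument for Lemma \ref{lem:basic}(c) shows that the norms of $X$ and $Z$ are $(N_n^{1/s_n},N_n)$-Euclidean for every $n$. So neither space contains the spaces $\ell_r^N$ uniformly for any $r\ne2$. The Maurey-Pisier theorem gives the assertion for $X$ and $Z$, and it passes to $Y=Z^*$ by $K$-convexity (see \cite{Maurey}). Neither factor can have both type $2$ and cotype $2$. By Kwapie\'n's theorem it would be isomorphic to a Hilbert space, and Proposition \ref{prop:cap} would apply.
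\end{remark}

Bourgain and Pisier \cite{BP} showed, using non-reflexive spaces, that projective tensor products do not preserve the Radon-Nikod\'ym property. Our construction gives uniformly convex examples.

\begin{corollary}
The space $X\pten Y$ constructed above contains $L_1[0,1]$ isometrically. In particular, it fails the Radon-Nikod\'ym property.
\end{corollary}

\begin{proof}
Let $g$ be constant on the intervals of $J_m$. For $n\ge m$ put $\iota_ng=\Av_{j\in J_n}g_j\,w_j\otimes w_j^*$. In the notation of Proposition \ref{prop:diagonal}, $\ip T{\iota_ng}=\int g\tau_n$. Therefore $\|\iota_ng-\iota_{n+1}g\|_\pi\lesssim\|g\|_\infty L_n^{-1/2}$, and $\iota g=\lim_n\iota_ng$ exists. Lemma \ref{lem:basic}(e) gives $\|\iota g\|_\pi\le\|g\|_{L_1}$. The reverse inequality follows from \eqref{eq:mult} and $\ip{M_\phi}{\iota g}=\int g\phi$. So $\iota$ extends to an isometric embedding of $L_1[0,1]$.
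\end{proof}

\section{Non-norm-attaining tensors in \texorpdfstring{$c_0$}{c0}-type spaces}\label{sec:c0}

In this section $Y$ denotes a general Banach space, and the parameters of Section \ref{sec:reflexive} are no longer in force.

\subsection{An equivalent norm}

Elementary tensors always attain their projective norm. We show that there may be no other norm-attaining tensors. Recall that a modulus of convexity $\delta$ has \emph{power type} if $\delta(t)\ge ct^q$ for some $c>0$ and $q<\infty$. This holds for $L_p(\mu)^*$ whenever $1<p<\infty$.

\begin{theorem}\label{thm:read}
For every $\eps>0$ there is a space $R=(c_0,\|\cdot\|_R)$ over $\K$, with $\|\cdot\|_\infty\le\|\cdot\|_R\le(1+\eps)\|\cdot\|_\infty$, such that
\[
\INA(R\pten Y)=\{x\otimes y:x\in R,\ y\in Y\}
\]
whenever $Y^*$ has a modulus of convexity of power type. If $\dim Y\ge2$, this set is closed and nowhere dense.
\end{theorem}

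\begin{proof}
Choose $a_n\in B_{\ell_1}$, supported in $\{1,\dots,n-1\}$, so that every element of $B_{\ell_1}$ is a norm cluster point of $(a_n)$. Put $v_n=a_n+e_n^*/n$, $r_n=\eps2^{-n!-1}$, $\rho_n=r_n/n$ and
\[
\|x\|_R=\|x\|_\infty+\sum_nr_n|v_n(x)|.
\]
This norm satisfies the required inequalities.

Let $T\colon R\to Y^*$ and $x\in R$ satisfy $\|T\|=\|x\|_R=\|Tx\|=1$, and let $a\in B_{\ell_1}$ satisfy $a(x)>0$. We claim that
\begin{equation}\label{eq:read}
\rho_n^{-1}Te_n\longrightarrow Tx\quad\text{along every subsequence on which $v_n\to a$.}
\end{equation}
Along such a subsequence, $\sigma_n=v_n(x)/|v_n(x)|\to1$. Put $c=\|x\|_\infty/4$ and
\[
x_\pm=(1\mp c\rho_n)x\pm c\sigma_ne_n .
\]
For large $n$ in the subsequence we have $\|x_\pm\|_\infty=(1\mp c\rho_n)\|x\|_\infty$, since $x(n)\to0$. Moreover,
\[
|v_l(x_\pm)|=(1\mp c\rho_n)|v_l(x)|\quad(l<n),\qquad|v_n(x_\pm)|=(1\mp c\rho_n)|v_n(x)|\pm c/n .
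\]
The terms with $l>n$ contribute $O(r_{n+1})$ to the norms of $x$ and $x_\pm$. Hence
\[
\|Tx_\pm\|\le\|x_\pm\|_R=(1\mp c\rho_n)\pm c\rho_n+O(r_{n+1})=1+O(r_{n+1}).
\]
The midpoint of $Tx_+$ and $Tx_-$ is the unit vector $Tx$. If the modulus of $Y^*$ has power type $q$, it follows that
\[
2c\|\sigma_nTe_n-\rho_nTx\|=\|Tx_+-Tx_-\|=O(r_{n+1}^{1/q})=o(\rho_n).
\]
This proves \eqref{eq:read}.

Suppose that $T$ also attains its norm at a unit vector $x'$ which is linearly independent of $x$. Choose $a\in B_{\ell_1}$ with $a(x)>0$ and $a(x')>0$. Then \eqref{eq:read} gives $Tx=Tx'$. The same argument for $-x'$ gives $Tx=-Tx'$, a contradiction. So $T$ attains its norm only at multiples of $x$.

By \eqref{eq:ae}, every nonzero $u\in\INA(R\pten Y)$ is therefore an integral of elements of one closed subspace $x\otimes Y$, and so it is elementary. Finally, $R$ has the AP, so the canonical map $R\pten Y\to\mathcal L(R^*,Y)$ is injective. The elementary tensors are those mapped to operators of rank at most one, and hence they form a closed set. If $\dim Y\ge2$, each of them is a limit of tensors of rank two.
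\end{proof}

\subsection{The usual norm}

For real scalars, \cite[Theorem 4.2]{ADGJR} shows that every element of $\INA(c_0\pten L_p)$ has finite rank. This can fail for complex scalars (see Remark \ref{rem:complex}), so we use a category argument instead.

\begin{theorem}\label{thm:c0}
Let $Y$ be an infinite-dimensional Banach space over $\K$ whose dual is strictly convex and Fr\'echet smooth. Then $\INA(c_0\pten Y)$ is meagre. In particular, $\INA(c_0\pten L_p(\mu))\ne c_0\pten L_p(\mu)$ for every infinite-dimensional $L_p(\mu)$ with $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $R_n$ be the projection of $c_0$ onto the first $n$ coordinates. Suppose that $T\colon c_0\to Y^*$ attains its norm at $x\in S_{c_0}$. Then $\|x\pm e_i/2\|_\infty\le1$ for large $i$, so $Te_i=0$ by strict convexity, as in \cite{Lind}. Thus $T=TR_n$ for some $n$. By \eqref{eq:ae}, $\INA(c_0\pten Y)$ is contained in the union of the increasing sequence of closed cones
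\[
D_n=\{u:\|(R_n\otimes I)u\|_\pi=\|u\|_\pi\}.
\]

Suppose that some $D_n$ has an interior point $u$. After perturbing $u$, rescaling it and increasing $n$, we may assume that $u=(R_n\otimes I)u$ and $\|u\|_\pi=1$. Then there is $\delta>0$ such that
\begin{equation}\label{eq:flat}
\|u+\delta e_{n+1}\otimes y\|_\pi=1\qquad(y\in B_Y).
\end{equation}
Choose $T=TR_n$ with $\|T\|=\ip Tu=1$. The set $K=T(B_{c_0})$ is compact and balanced. For $0\ne z\in Y^*$, let $\Phi(z)\in S_{Y^{**}}$ be its norming functional. By Fr\'echet smoothness, $\Phi$ is norm continuous, so $\Phi(K\cap S_{Y^*})$ is compact. Since $Y$ is infinite-dimensional, there is $y^*\in S_{Y^*}$ such that $|\Phi(z)(y^*)|<\delta$ for all $z\in K\cap S_{Y^*}$.

For $t>0$, testing on the tensors in \eqref{eq:flat} gives $\|T+te_{n+1}^*\otimes y^*\|\ge1+t\delta$. Hence there is $z_t\in K$ with $\|z_t+ty^*\|\ge1+t\delta$, and consequently
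\[
\operatorname{Re}\Phi(z_t+ty^*)(y^*)\ge\delta .
\]
Along some sequence $t\to0$, the points $z_t$ converge to a point $z\in K\cap S_{Y^*}$. Then $\operatorname{Re}\Phi(z)(y^*)\ge\delta$, a contradiction.
\end{proof}

\begin{remark}\label{rem:complex}
Let $\K=\C$, $1<p<\infty$ and $1/p+1/q=1$. By \cite[Corollary 4.7]{ADGJR},
\[
\INA(c_0\pten L_p(\mathbb T))\subseteq c_0\otimes L_p(\mathbb T)
\]
if $q$ is an even integer. This inclusion fails for every other $q$.

Indeed, define $T\colon c_0\to L_q(\mathbb T)$ by $Tx=x(1)+x(2)z$. By convexity and rotation invariance, $\|T\|=\|1+z\|_q$. Let $y=c\,\overline{(1+z)}\,|1+z|^{q-2}$ be the unit vector of $L_p(\mathbb T)$ that norms $1+z$, and let $(m_i)$ enumerate $\mathbb Z$. For $\omega\in\mathbb T$ put
\[
x_\omega=(1,\omega,2^{-1}\omega^{m_1},2^{-2}\omega^{m_2},\dots),\qquad y_\omega(z)=y(\omega z).
\]
Then $T(x_\omega)(y_\omega)=\|T\|$. So, for normalized Haar measure, $u=\int_{\mathbb T}x_\omega\otimes y_\omega\,d\omega$ has norm $1$ and belongs to $\INA$. Its coordinate of index $i+2$ is $2^{-i}\widehat y(-m_i)z^{-m_i}$. If $u$ has finite rank, then $y$ is a trigonometric polynomial, and so is $|1+z|^q$. This forces $q$ to be an even integer.
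\end{remark}

\begin{thebibliography}{99}

\bibitem{ADGJR} \textsc{R. J. Aliaga, S. Dantas, J. Guerrero-Viu, M. Jung and \'O. Rold\'an}, \textit{Integral representations of projective norm-attaining tensors}, arXiv:2602.23796.

\bibitem{BL} \textsc{J. Bergh and J. L\"ofstr\"om}, \textit{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{BP} \textsc{J. Bourgain and G. Pisier}, \textit{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 109--123.

\bibitem{DGJR} \textsc{S. Dantas, L. C. Garc\'ia-Lirola, M. Jung and A. Rueda Zoca}, \textit{On norm-attainment in (symmetric) tensor products}, Quaest. Math. \textbf{46} (2023), 393--409.

\bibitem{DJRR} \textsc{S. Dantas, M. Jung, \'O. Rold\'an and A. Rueda Zoca}, \textit{Norm-attaining tensors and nuclear operators}, Mediterr. J. Math. \textbf{19} (2022), Paper No.~38.

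\bibitem{DMR} \textsc{S. Dantas, M. Mazzitelli and J. T. Rodr\'iguez}, \textit{On exposed (symmetric) tensors}, arXiv:2609.01835.

\bibitem{Davie} \textsc{A. M. Davie}, \textit{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Day} \textsc{M. M. Day}, \textit{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem{Enflo} \textsc{P. Enflo}, \textit{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{GG} \textsc{L. C. Garc\'ia-Lirola and J. Guerrero-Viu}, \textit{Functions in $L_1(\mu,Y)$ with optimal tensor representations}, arXiv:2607.02263.

\bibitem{GGR} \textsc{L. C. Garc\'ia-Lirola, J. Guerrero-Viu and A. Rueda Zoca}, \textit{Projective tensor products where every element is norm-attaining}, Banach J. Math. Anal. \textbf{19} (2025), Paper No.~19.

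\bibitem{Gluskin} \textsc{E. D. Gluskin}, \textit{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem{HKMR} \textsc{M. Han, S. K. Kim, M. Mart\'in and A. Rueda Zoca}, \textit{Projective norm-attainments and their implications}, arXiv:2607.28054.

\bibitem{Jung} \textsc{M. Jung}, \textit{Optimal integral representations in projective tensor products: countability and topology}, arXiv:2608.00709.

\bibitem{KLMW} \textsc{V. Kadets, G. L\'opez, M. Mart\'in and D. Werner}, \textit{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

\bibitem{Lind} \textsc{J. Lindenstrauss}, \textit{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{Man} \textsc{P. Mankiewicz}, \textit{Finite-dimensional Banach spaces with symmetry constant of order $\sqrt n$}, Studia Math. \textbf{79} (1984), 193--200.

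\bibitem{Maurey} \textsc{B. Maurey}, \textit{Type, cotype and $K$-convexity}, in: Handbook of the geometry of Banach spaces, vol.~2, North-Holland, Amsterdam, 2003, 1299--1332.

\bibitem{Pisier} \textsc{G. Pisier}, \textit{Some applications of the complex interpolation method to Banach lattices}, J. Analyse Math. \textbf{35} (1979), 264--281.

\bibitem{Read} \textsc{C. J. Read}, \textit{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{Rueda} \textsc{A. Rueda Zoca}, \textit{Several remarks on norm attainment in tensor product spaces}, Mediterr. J. Math. \textbf{20} (2023), Paper No.~208.

\bibitem{Ryan} \textsc{R. A. Ryan}, \textit{Introduction to tensor products of Banach spaces}, Springer, London, 2002.

\bibitem{Sz} \textsc{A. Szankowski}, \textit{A Banach lattice without the approximation property}, Israel J. Math. \textbf{24} (1976), 329--337.

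\end{thebibliography}
\end{document}
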